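\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dima}{\dim_{\mathrm A}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\DeclareMathOperator{\dimh}{dim_H}

\begin{document}

\title{Optimal H\"older coverings of compact sets}
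\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact set in $\R^d$, we bound the dimension of the set of $k$-planes along which it cannot be covered by an $\alpha$-H\"older graph, improving a theorem of E.~Rossi and P.~Shmerkin. The bound is a bi-Lipschitz invariant, and it is optimal for each individual set: every compact set has a $(1+\eps)$-bi-Lipschitz image which attains it. Past the critical value of the invariant, some bi-Lipschitz image has no such cover along any plane. We deduce sharp estimates in terms of the box dimension and the Assouad spectrum, and confirm a prediction of Rossi and Shmerkin on fractal percolation.
\end{abstract}

\maketitle

\section{Introduction}

Along which $k$-planes $V$ is a compact set $A\subset\R^d$ contained in the graph of an $\alpha$-H\"older function $V^\perp\to V$? Let $E_\alpha(A)$ be the set of planes for which it is not, and put $m=d-k$. Following work of Ma\~n\'e \cite{Mane} and of Ben-Artzi, Eden, Foias and Nicolaenko \cite{BEFN}, Hunt and Kaloshin \cite{HK} showed that $E_\alpha(A)$ is a null set if $\alpha<(m-2t)/m$, where $t=\udimb A$ is the upper box dimension. Rossi and Shmerkin \cite[Theorem 2.1]{RS} strengthened this to
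\begin{equation}\label{eq:RS}
 \dimh E_\alpha(A)\le (k-1)(d-k)+\frac{2\udimb A}{1-\alpha}.
\end{equation}
Better exponents are known for almost all planes under homogeneity assumptions. Olson and Robinson \cite{OR} obtained the range $\alpha<(m-2t)/(m-t)$ when $A$ has Assouad dimension $t<m/2$, and Olson \cite{Olson} obtained all $\alpha<1$ when the difference set $A-A$ has Assouad dimension less than $m$. For results in which a null subset of $A$ may be discarded, see \cite{BGS}.

All these bounds, apart from Olson's, depend only on bi-Lipschitz invariants of $A$. In this article we find the best possible bound of this kind. We define an invariant $D_\alpha(A)$ by covering the pairs of points of $A$, and prove in Theorem \ref{thm:main} that, for all $A$, $k$ and $\alpha$,
\[
 \max_f\ \dimh E_\alpha(f(A))=(k-1)(d-k)+\min\{d-k,\,D_\alpha(A)\},
\]
where $f$ ranges over the bi-Lipschitz maps of $\R^d$. Moreover, if $D_\alpha(A)>d-k$, then $f$ can be chosen so that \emph{every} plane is exceptional.

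One explicit consequence is the estimate
\begin{equation}\label{eq:new}
 \dimh E_\alpha(A)\le (k-1)(d-k)+\frac{\udimb A}{1-\alpha}+\dima^\alpha A,
\end{equation}
where $\dima^\alpha$ is the Assouad spectrum. Since $\dima^\alpha A\le\udimb A/(1-\alpha)$, this is never worse than \eqref{eq:RS}, and the right-hand side is strictly smaller for every Ahlfors regular set of positive dimension. It also recovers the exponent of Olson and Robinson, which turns out to be optimal in the bi-Lipschitz class of every Ahlfors regular set of dimension less than $m/2$. In another direction, the theorem gives H\"older covers of sets with box dimension arbitrarily close to $d$, about which \eqref{eq:RS} and \eqref{eq:new} say nothing.

The upper bound is a refinement of the covering argument in \cite{RS}. Most of the work goes into the converse, proved in \S\ref{sec:sharp}. There we have to randomize the directions determined by an arbitrary set, at arbitrarily many scales, while keeping the Lipschitz constant bounded. In \S\ref{sec:examples} we show that \eqref{eq:RS} and \eqref{eq:new} are attained for all values of the parameters, and that fractal percolation is extremal for every $k$, as predicted in \cite[Remark 2.4]{RS}.

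\section{Covers of compact sets by H\"older graphs}

\subsection{The optimal bound for the exceptional planes}

We begin with notation. The integers $1\le k<d$ are fixed, and
\[
 m=d-k,\qquad g=(k-1)(d-k),
\]
so that the Grassmannian $G(d,k)$ has dimension $g+m$. As in \cite{RS}, $P_V$ is the orthogonal projection onto $V^\perp$, and $G(d,k)$ carries the metric $\varrho(V,W)=\|P_V-P_W\|$. We write $\gamma$ for its invariant probability measure, $\HH^w_\infty$ for Hausdorff content, and $I_w(\nu)$ for the $w$-energy of a measure $\nu$; see \cite{Mattila} for background. Balls are closed. The letters $c,C$ denote positive constants which may change from line to line.

The set $A\subset\R^d$ is always compact, with at least two points. Since graphs of continuous functions are closed, bounded sets are dealt with by taking closures. For $0<\alpha<1$, let $E_\alpha(A)$ be the set of $V\in G(d,k)$ such that $A$ is not contained in the graph of an $\alpha$-H\"older function $V^\perp\to V$. By the McShane--Whitney extension theorem,
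\begin{equation}\label{eq:criterion}
 V\in E_\alpha(A)\quad\Longleftrightarrow\quad \inf_{x\ne y\in A}\frac{|P_V(x-y)|}{|x-y|^{1/\alpha}}=0 .
\end{equation}
The set $E_0(A)=\bigcap_{\alpha>0}E_\alpha(A)$ consists of the planes for which no exponent works. It contains the set $E_*(A)$ of those $V$ for which $P_V|_A$ is not injective.

For $X\subset\R^{2d}$ and $0<\delta\le R$, let
\[
 \HH^s_{\delta,R}(X)=\inf\Big\{\sum_i r_i^s: X\subset\bigcup_i B(p_i,r_i),\ \delta\le r_i\le R\Big\}.
\]
Such restricted covers underlie the intermediate dimensions of Falconer, Fraser and Kempton \cite{FFK}. We apply them to the sets
\[
 X_n(A)=\{(x,y)\in A\times A: 2^{-n}\le|x-y|<2^{-n+1}\},\qquad n\in\Z.
\]
For $0<\alpha<1$, define
\begin{equation}\label{eq:lambda}
 \lambda_\alpha(A)=\inf\Big\{s>0:\ \sum_{n\ge0}2^{ns}\,\HH^s_{2^{-n/\alpha},\,2^{-n}}(X_n(A))<\infty\Big\}.
\end{equation}
The terms of this series are non-increasing in $s$ and non-decreasing in $\alpha$. We set $\lambda_0=\lim_{\alpha\downarrow0}\lambda_\alpha$, and
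\[
 D_\alpha(A)=\max\{\dimh(A\times A),\,\lambda_\alpha(A)\},\qquad 0\le\alpha<1.
\]
A bi-Lipschitz map shifts the index $n$ of a pair by a bounded amount. Also, multiplying $\delta$ or $R$ by a bounded factor changes $\HH^s_{\delta,R}$ by a bounded factor. Hence $D_\alpha$ is a bi-Lipschitz invariant.

The following is our main result.

\begin{theorem}\label{thm:main}
Let $A\subset\R^d$ be a compact set with at least two points, and let $0\le\alpha<1$.
\begin{enumerate}
\item We have $\dimh E_\alpha(A)\le g+\min\{m,D_\alpha(A)\}$.
\item For every $\eps>0$ there is a $(1+\eps)$-bi-Lipschitz map $f\colon\R^d\to\R^d$ such that
\[
 \dimh E_\alpha(f(A))=g+\min\{m,D_\alpha(A)\}.
\]
\item If $D_\alpha(A)>m$, then there is a bi-Lipschitz map $f\colon\R^d\to\R^d$ such that $E_\alpha(f(A))=G(d,k)$.
\end{enumerate}
\end{theorem}

For the first part we need the following estimate, which is established in the proof of \cite[Theorem 2.1]{RS} by covering the set in question with $O(\delta^{-g})$ balls of radius $O(\delta)$.

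\begin{lemma}\label{lem:schubert}
If $e$ is a unit vector, $s>0$ and $0<\delta\le4$, then
\[
 \HH^{g+s}_\infty\big(\{V\in G(d,k):|P_Ve|\le\delta\}\big)\le C\delta^s,
\]
where $C$ depends only on $d$ and $s$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We may assume that $\alpha>0$, since the case $\alpha=0$ follows by taking a limit. Fix $s>D_\alpha(A)$ and write $X_n=X_n(A)$. Given a ball $B\subset\R^{2d}$ of radius $r\le2^{-n}$, let
\[
 H_n(B)=\{V: |P_V(x-y)|\le r\text{ for some }(x,y)\in B\cap X_n\}.
\]
If $(x_0,y_0)$ is any fixed pair in $B\cap X_n$, then $|P_V(x_0-y_0)|\le4r$ for all $V\in H_n(B)$. Lemma \ref{lem:schubert} therefore gives
\begin{equation}\label{eq:oneball}
 \HH_\infty^{g+s}(H_n(B))\le C(2^nr)^s .
\end{equation}
Since $s>\dimh(A\times A)$, each $X_n$ has covers by small balls with $\sum_i r_i^s$ as small as we please. By \eqref{eq:oneball}, it follows that $\HH_\infty^{g+s}(E_*(A))=0$.

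Next, let $M_n$ be the set of $V$ such that $|P_V(x-y)|\le 2^{-n/\alpha}$ for some $(x,y)\in X_n$. By \eqref{eq:oneball}, $\HH^{g+s}_\infty(M_n)$ is at most a constant times the $n$-th term in \eqref{eq:lambda}. Hence $\HH_\infty^{g+s}(\limsup_n M_n)=0$. If $V\in E_\alpha(A)\setminus E_*(A)$, then by compactness $|x-y|\to0$ along any minimizing sequence in \eqref{eq:criterion}, and so $V\in\limsup_n M_n$. Thus $\dimh E_\alpha(A)\le g+s$. The bound $g+m$ is trivial.
\end{proof}

\begin{remark}
It is necessary to pass to an image of $A$ in parts (2) and (3): a line segment has $D_\alpha\ge2$, while its exceptional set has dimension $g$. The maps we construct depend on $k$ and $\alpha$. In the borderline case $D_\alpha(A)=m$ we obtain an exceptional set of full dimension, but make no claim about its measure.
\end{remark}

\subsection{Bounds in terms of familiar dimensions}

The \emph{Assouad spectrum} $\dima^\alpha A$ of Fraser and Yu \cite{FY} is the infimum of those $a$ for which every set $A\cap B(x,\delta^\alpha)$, $0<\delta<1$, can be covered by $C(\delta^\alpha/\delta)^a$ balls of radius $\delta$. It is at most the Assouad dimension $\dima A$, and it is shown in \cite{FY} that
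\[
 \udimb A\le\dima^\alpha A\le\frac{\udimb A}{1-\alpha}.
\]
The \emph{upper intermediate dimension} $\overline{\dim}_\theta X$ of \cite{FFK} is the infimum of those $\tau$ for which $\HH^\tau_{\delta,\delta^\theta}(X)\to0$ as $\delta\to0$.

\begin{proposition}\label{prop:bounds}
If $0<\alpha<\theta\le1$, then
\begin{equation}\label{eq:sandwich}
 \frac{\dimh A}{1-\alpha}+\dimh A\le D_\alpha(A)\le\frac{\udimb A}{1-\alpha}+\dima^\alpha A
\end{equation}
and
\begin{equation}\label{eq:intermediate}
 D_\alpha(A)\le\frac{\theta}{\theta-\alpha}\,\overline{\dim}_\theta(A\times A).
\end{equation}
\end{proposition}

\begin{proof}
Write $R=2^{-n}$ and $\delta=R^{1/\alpha}$, and let $h_n$ be the $n$-th term in \eqref{eq:lambda}. Both upper bounds are at least $\dimh(A\times A)$, so it is enough to prove them for $\lambda_\alpha(A)$.

Let $t>\udimb A$ and $a>\dima^\alpha A$. Cover $A$ by $O(\delta^{-t})$ balls of radius $\delta$. The part of $A$ within distance $2R$ of one of these is covered by $O((R/\delta)^a)$ balls of radius $\delta$. Taking products, and using $\delta^{-t}=(R/\delta)^{t/(1-\alpha)}$, we get
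\[
 h_n\le C(\delta/R)^{s-a-t/(1-\alpha)} .
\]
This is summable if $s>a+t/(1-\alpha)$, which proves the upper bound in \eqref{eq:sandwich}.

If $s>\tau>\overline{\dim}_\theta(A\times A)$ then, as $\delta^\theta\le R$, we have $h_n\le R^{-s}\delta^{\theta(s-\tau)}$ for large $n$. This is summable if $s(\theta-\alpha)>\theta\tau$, and \eqref{eq:intermediate} follows.

Finally, suppose that $t=\dimh A>0$, and let $2t<s<t+t/(1-\alpha)$. Then $s-(s-2t)/\alpha>t$, so there is $t'\in(0,t)$ with $\tau:=s-(s-2t')/\alpha>t$. By Frostman's lemma, $A$ supports a probability measure $\sigma$ with $\sigma(B(x,r))\le Cr^{t'}$. A ball in $\R^{2d}$ of radius $r\ge\delta$ has $(\sigma\times\sigma)$-measure at most $Cr^s\delta^{2t'-s}$, and therefore
\[
 h_n\ge c\,2^{n\tau}(\sigma\times\sigma)(X_n(A)).
\]
Since $\sigma$ has no atoms, convergence of $\sum_n h_n$ would imply $I_\tau(\sigma)<\infty$. This is impossible because $\tau>\dimh A$. Hence $\lambda_\alpha(A)\ge s$.
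\end{proof}

In particular, we have proved \eqref{eq:new}. The two sides of \eqref{eq:sandwich} agree for Ahlfors regular sets, such as self-similar sets with the open set condition, and Theorem \ref{thm:main} then takes the following form.

\begin{corollary}\label{cor:regular}
Suppose that $\dimh A=\dima A=t\in(0,m/2)$, and let $\alpha_*=(m-2t)/(m-t)$. If $0\le\alpha\le\alpha_*$, then
\[
 \dimh E_\alpha(A)\le g+\frac{2-\alpha}{1-\alpha}\,t,
\]
and equality holds for some bi-Lipschitz image of $A$. If $\alpha_*<\alpha<1$, then some bi-Lipschitz image of $A$ lies in no $\alpha$-H\"older graph over any $m$-plane.
\end{corollary}

\begin{remark}
Small box dimension is not needed for H\"older covers. Let $A=\{0\}\cup\{a_i\}_{i\ge1}$, where $|a_i|\le Ci^{-p}$ for some $p>0$. With $R=2^{-n}$ and $\rho=R^{1/\sqrt\alpha}$, the pairs in $X_n(A)$ with an endpoint in $B(0,\rho)$ are covered by $O(R^{-1/p})$ balls of radius $\rho$, and there are $O((R\rho)^{-1/p})$ other pairs. Thus the $n$-th term in \eqref{eq:lambda} is at most
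\[
 CR^{-1/p}(\rho/R)^s+C(R\rho)^{-1/p}R^{s(1/\alpha-1)} .
\]
For any $s>0$ this is summable once $\alpha$ is small. Hence $D_0(A)=0$, and $E_0(A)$ has the smallest possible dimension $g$. This applies to the set $\{0\}\cup\{z/|z|^{1+q}:z\in\Z^d\setminus\{0\}\}$, $q>0$, whose box dimension is $d/(1+q)$, and to all its bi-Lipschitz images.
\end{remark}

\section{Sharpness for every set}\label{sec:sharp}

In this section we prove parts (2) and (3) of Theorem \ref{thm:main}. We write points of $\R^d$ as $z=(z_1,z_2,z_3)\in\R\times\R^{k-1}\times\R^m$, and identify $\R^m$ with the last factor. Let
\[
 \CC=\{(x,y)\in\R^d\times\R^d:\ |x_1-y_1|\ge|x-y|/\sqrt d>0\}.
\]
The set of all pairs of distinct points is covered by $d$ copies of $\CC$, obtained by permuting the coordinates of $\R^d$. For $p=(x,y)\in\CC$ and a function $\psi$ on $\R^d$, put
\[
 \Delta\psi(p)=\frac{\psi(x)-\psi(y)}{x_1-y_1}.
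\]
Given $u>0$, we say that a Borel probability measure $\mu$ with compact support in $\CC$ is \emph{$(u,C_0)$-admissible} if
\begin{equation}\label{eq:admissible}
 \mu\big(B(z,\eps|z-z'|)\times B(z',\eps|z-z'|)\big)\le C_0\,\eps^u\qquad\text{for all }z\ne z',\ 0<\eps\le\tfrac14 .
\end{equation}
This is a scale invariant Frostman condition. The measure may charge pairs of very different lengths, and it is essential that the estimates below do not depend on the range of these lengths.

\subsection{Lipschitz functions adapted to a measure on pairs}

The next lemma allows us to tilt a typical pair without moving a given finite set of points. The idea of letting the growth of a measure select the scales is borrowed from the ``measured descent'' of Krauthgamer, Lee, Mendel and Naor \cite{KLMN}.

\begin{lemma}\label{lem:bumps}
Let $\mu$ be $(u,C_0)$-admissible. There are a countable indexed family $\Psi$ of functions $\R^d\to\R$ and, for each $j\ge10$ and $p\in\CC$, two members $\psi_{j,p},\psi'_{j,p}$ of $\Psi$, depending on $p$ in a Borel way, such that:
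\begin{enumerate}
\item $\sum_{\psi\in\Psi}|\psi(x)-\psi(y)|\le|x-y|$ for all $x,y\in\R^d$;
\item $|\Delta\psi_{j,p}(p)|$ and $|\Delta\psi'_{j,p}(p)|$ are at least $t_j:=c\,j^{-3}2^{-j}$;
\item $\mu\{p:\psi_{j,p}(z)\ne0\text{ and }\psi'_{j,p}(z')\ne0\}\le C2^{-ju}$ for all $z,z'\in\R^d$.
\end{enumerate}
The constants depend only on $d$, $u$ and $C_0$.
\end{lemma}

\begin{proof}
Fix $j\ge10$ and put $\eps=2^{-j}$. Let $\sigma$ be the image of $\mu$ under $(x,y)\mapsto x$, and let
\[
 r(z)=\min\{r\ge0:\sigma(B(z,r))\ge\eps^u\}.
\]
This function is $1$-Lipschitz. For each $\ell\in2^\Z$, choose a maximal $\ell$-separated set $\NN_\ell\subset\R^d$. Let $\vartheta_i\colon[0,\infty)\to[0,1]$ equal $1$ on $[0,i]$, vanish on $[i+1,\infty)$, and be affine in between. We define a family $\Psi_j$ containing functions of two kinds.

\emph{First kind.} For each $\ell$ and each $a\in\NN_\ell$ with $9\ell\le r(a)\le21\ell$, take
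\[
 \psi(z)=(z_1-a_1)\,\vartheta_2(|z-a|/\ell).
\]
This function is $4$-Lipschitz, and $6\ell\le r(z)\le24\ell$ on its support. So each point lies in boundedly many of these supports.

\emph{Second kind.} For each $\ell$ and each $a\in\NN_\ell$ with $r(a)\le22\ell/\eps$, consider the two disjoint sets
\[
 \{z:(i-1)\ell\le|z-a|\le(i+2)\ell\},\qquad i\in\{1,5\}.
\]
Choose $i$ so that the corresponding set has $\sigma$-measure at most $\frac12\sigma(B(a,7\ell))$, and take
\[
 \psi(z)=\ell\,\vartheta_i(|z-a|/\ell).
\]
This function is $1$-Lipschitz, equals $\ell$ on $B(a,\ell)$, and vanishes outside $B(a,6\ell)$. Its gradient is supported where $i\ell\le|z-a|\le(i+1)\ell$, and at any such point
\begin{equation}\label{eq:growth}
 \sigma(B(z,16\ell))\ge2\sigma(B(z,\ell))\qquad\text{and}\qquad r(z)\le28\ell/\eps .
\end{equation}
For fixed $z$, we count the scales $\ell$ satisfying \eqref{eq:growth}. By the second inequality, at most $j+5$ of them are smaller than $r(z)$. For the others we have $\eps^u\le\sigma(B(z,\ell))\le1$. By the first inequality, each residue class of $\log_2\ell$ modulo $4$ then contains at most $uj$ of them. Each scale contributes boundedly many centres $a$, so altogether
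\begin{equation}\label{eq:overlap}
 \sum_{\psi\in\Psi_j}|\nabla\psi|\le Cj\qquad\text{almost everywhere.}
\end{equation}

We now attach functions to a pair $p=(x,y)\in\CC$. Nearest points of $\NN_\ell$ are selected by breaking ties according to a fixed enumeration, which makes the choices Borel.

Suppose first that $r(x)\ge20|x-y|$. Choose $\ell$ with $10\ell\le r(x)<20\ell$, and let $a\in\NN_\ell$ be nearest to $x$. Then $(\ell,a)$ defines a function $\psi$ of the first kind, and we set $\psi_{j,p}=\psi'_{j,p}=\psi$. Since $x,y\in B(a,2\ell)$, we have $\Delta\psi(p)=1$. If $\psi(z)\ne0$, then $r(z)>0$ and $|x-z|\le4\ell\le\frac23r(z)$. For given $z$, the pairs for which this happens have $\mu$-measure at most $\eps^u$, by the definition of $r(z)$.

Suppose next that $r(x)<20|x-y|$. Choose $\ell$ with $\eps|x-y|\le\ell<2\eps|x-y|$, and let $a,a'\in\NN_\ell$ be nearest to $x,y$ respectively. Both $r(a)$ and $r(a')$ are at most $21|x-y|+\ell\le22\ell/\eps$. Let $\psi_{j,p}$ and $\psi'_{j,p}$ be the functions of the second kind defined by $(\ell,a)$ and $(\ell,a')$. Each equals $\ell$ at one endpoint of $p$ and vanishes at the other, so $|\Delta\psi(p)|\ge\eps$ for both. If $\psi_{j,p}(z)\ne0$ and $\psi'_{j,p}(z')\ne0$, then $|x-z|$ and $|y-z'|$ are at most $14\eps|x-y|$. It follows that $|z-z'|\ge|x-y|/2$, and hence
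\[
 p\in B(z,28\eps|z-z'|)\times B(z',28\eps|z-z'|).
\]
By \eqref{eq:admissible}, these pairs have measure at most $C_0(28\eps)^u$. This proves (3).

Finally, multiply the functions in $\Psi_j$ by $cj^{-3}$, and let $\Psi$ be the disjoint union of the resulting families. Then (2) holds. If $c$ is small, \eqref{eq:overlap} gives $\sum_{\psi\in\Psi}|\nabla\psi|\le1$ almost everywhere. Thus every finite sum $\sum\pm\psi$ is $1$-Lipschitz, which yields (1).
\end{proof}

For a finite set $S\subset\R^d$, let $\delta(p,S)=t_j$, where $j\ge10$ is the least index for which one of $\psi_{j,p},\psi'_{j,p}$ vanishes on $S$. If there is no such index, let $\delta(p,S)=0$. Thus, whenever $\delta(p,S)>0$, some $\psi\in\Psi$ satisfies
\begin{equation}\label{eq:private}
 \psi|_S=0\qquad\text{and}\qquad|\Delta\psi(p)|\ge\delta(p,S).
\end{equation}
Part (3) of the lemma gives $\mu\{p:\delta(p,S)<t_j\}\le C(\#S)^22^{-ju}$. Summing over $j$, we obtain
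\begin{equation}\label{eq:deltamoment}
 \int\delta(p,S)^{-s}\,d\mu(p)\le C\big(1+(\#S)^2\big)\qquad\text{for }0<s<u,
\end{equation}
where $C$ now depends also on $s$.

\subsection{Random Lipschitz perturbations}

\begin{proposition}\label{prop:random}
Let $\mu$ be $(u,C_0)$-admissible. There is a random $1$-Lipschitz map $\Phi\colon\R^d\to\R^m$, with $\Phi(0)=0$, which has the following property. Let $0<\kappa\le\frac14$, let $\phi_0\colon\R^d\to\R^m$ be a fixed $\frac14$-Lipschitz map, and set $f=\id+\phi_0+\kappa\Phi$. Consider the compact set
\[
 K=\{V\in G(d,k): f(x)-f(y)\in V\text{ for some }(x,y)\in\spt\mu\}.
\]
\begin{enumerate}
\item If $0<s<\min\{u,m\}$, then $K$ supports a random probability measure $\nu$ with $\EE\, I_{g+s}(\nu)\le C$.
\item If $u>m$, then with probability at least $\frac12$ the set $K$ contains a ball of radius $c$.
\end{enumerate}
The constants depend only on $d,u,C_0,\kappa$ and, in (1), on $s$.
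\end{proposition}

The proof of (2) follows the local nondeterminism approach to continuous occupation densities, which goes back to Berman \cite{Berman}. Lemma \ref{lem:bumps} plays the role that sectorial local nondeterminism has in the work of Khoshnevisan and Xiao \cite{KX} on the Brownian sheet.

\begin{proof}
Let $(\xi_\psi)_{\psi\in\Psi}$ be independent copies of a random vector $\xi$ with a fixed smooth density supported in the unit ball of $\R^m$. Define
\[
 \Phi(z)=\sum_{\psi\in\Psi}(\psi(z)-\psi(0))\,\xi_\psi .
\]
By Lemma \ref{lem:bumps}(1), the series converges absolutely and $\Phi$ is $1$-Lipschitz.

We regard $m\times(k-1)$ matrices $M$ as points of $\R^g$; if $k=1$, this variable is absent. The map
\[
 (M,b)\mapsto V(M,b)=\{z: z_3=z_1b+Mz_2\},\qquad (M,b)\in\R^g\times\R^m,
\]
is a diffeomorphism onto an open subset of $G(d,k)$. For $p=(x,y)\in\CC$, we have $f(x)-f(y)\in V(M,b)$ precisely when $b=Y_M(p)$, where
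\[
 Y_M(p)=\frac{x_3-y_3-M(x_2-y_2)}{x_1-y_1}+\Delta\phi_0(p)+\kappa\sum_{\psi\in\Psi}\Delta\psi(p)\,\xi_\psi .
\]
From now on $|M|\le1$, so that $|Y_M(p)|\le3\sqrt d$. Note also that $M\mapsto Y_M(p)$ is $\sqrt d$-Lipschitz.

(1) Let $dM$ denote normalized Lebesgue measure on the unit ball of $\R^g$, and let $\nu$ be the image of $dM\times\mu$ under $(M,p)\mapsto V(M,Y_M(p))$. The Lipschitz dependence on $M$ gives
\[
 \varrho\big(V(M,Y_M(p)),V(M',Y_{M'}(q))\big)\ge c\big(|M-M'|+|Y_M(p)-Y_M(q)|\big).
\]
Integrating in $M'$, we find that
\begin{equation}\label{eq:energy}
 I_{g+s}(\nu)\le C\iiint|Y_M(p)-Y_M(q)|^{-s}\,dM\,d\mu(p)\,d\mu(q).
\end{equation}
Let $S$ consist of the endpoints of $q$, take $\psi$ as in \eqref{eq:private}, and condition on all the random vectors except $\xi_\psi$. Then $Y_M(p)-Y_M(q)=v+t\xi_\psi$, with $v$ fixed and $|t|\ge\kappa\delta(p,S)$. As $s<m$, it follows that $\EE|Y_M(p)-Y_M(q)|^{-s}\le C\delta(p,S)^{-s}$. Now \eqref{eq:deltamoment} proves (1).

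(2) Fix a real Schwartz function $\chi$ on $\R^m$ whose Fourier transform equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$. For $l\ge10$, let $\chi_l(b)=4^{lm}\chi(4^lb)$ and $\eta_l=\chi_{l+1}-\chi_l$. Then $\|\eta_l\|_1\le C$ and $\|\eta_l\|_\infty\le C4^{lm}$, while $\widehat\eta_l$ is bounded and supported in $\{4^l\le|\zeta|\le8\cdot4^l\}$. The density of $\xi$ is bounded and has rapidly decaying Fourier transform. Hence, for all $v\in\R^m$, $t\ne0$ and $Q>0$,
\begin{equation}\label{eq:onefactor}
 \EE|\eta_l(v+t\xi)|\le C|t|^{-m},\qquad |\EE\,\eta_l(v+t\xi)|\le C_Q\,4^{lm}(4^l|t|)^{-Q}.
\end{equation}
On $\Omega=\{(M,b):|M|\le1,\ |b|\le4\sqrt d\}$, define
\[
 F_l(M,b)=\int\chi_l(b-Y_M(p))\,d\mu(p).
\]
We claim that for each $L>0$ there is an even integer $N=N(L,u,m)$ such that
\begin{equation}\label{eq:moment}
 \EE\big(F_{l+1}(M,b)-F_l(M,b)\big)^N\le C_L2^{-Ll}\qquad\text{for all }(M,b)\in\Omega,\ l\ge10.
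\end{equation}
The left-hand side equals $\int\Gamma\,d\mu^N$, where
\[
 \Gamma(p_1,\dots,p_N)=\EE\prod_{i=1}^N\eta_l(b-Y_M(p_i)).
\]
Call a tuple $(p_1,\dots,p_N)$ \emph{good} if, for some $i$, one of the functions $\psi\in\{\psi_{l,p_i},\psi'_{l,p_i}\}$ vanishes at the endpoints of all $p_{i'}$ with $i'\ne i$. In that case only the $i$-th factor depends on $\xi_\psi$. Integrating this variable first and using the second estimate in \eqref{eq:onefactor}, we get
\[
 |\Gamma|\le C_{N,Q}\,4^{lmN}(l^{-3}2^l)^{-Q}.
\]
Whatever $N$ is, this is $O(2^{-Ll})$ once $Q$ is large enough.

Let $\mathcal B$ be the set of the remaining tuples. For a tuple in $\mathcal B$, each index $i$ has two \emph{witnesses}, namely endpoints $z,z'$ of pairs with other indices such that $\psi_{l,p_i}(z)\ne0$ and $\psi'_{l,p_i}(z')\ne0$. There are at most $(2N)^{2N}$ patterns specifying the positions of all the witnesses in the tuple. For each pattern there is a set $J$ of at least $N/8$ indices, all of whose witnesses belong to pairs with indices outside $J$. Indeed, select each index independently with probability $\frac12$, and keep the selected indices whose witnesses both belong to unselected pairs; on average at least $N/8$ are kept. Fixing $p_i$ for $i\notin J$ and applying Lemma \ref{lem:bumps}(3) to each $i\in J$, we conclude that
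\begin{equation}\label{eq:badtuples}
 \mu^N(\mathcal B)\le C_N2^{-luN/8}.
\end{equation}

Now let $S_i$ be the set of endpoints of $p_1,\dots,p_{i-1}$. If $\psi$ is given by \eqref{eq:private} for $(p_N,S_N)$, then only the last factor in $\Gamma$ depends on $\xi_\psi$. The first estimate in \eqref{eq:onefactor} and induction on $N$ therefore give
\[
 |\Gamma|\le\EE\prod_{i=1}^N|\eta_l(b-Y_M(p_i))|\le C^N\prod_{i=1}^N\delta(p_i,S_i)^{-m}.
\]
Put $s=(m+u)/2$. Integrating in the order $p_N,\dots,p_1$ and using \eqref{eq:deltamoment}, we obtain $\int|\Gamma|^{s/m}\,d\mu^N\le C_N$. By H\"older's inequality and \eqref{eq:badtuples},
\[
 \int_{\mathcal B}|\Gamma|\,d\mu^N\le C_N2^{-l(1-m/s)uN/8}.
\]
Taking $N$ large proves \eqref{eq:moment}.

The function $F_l$ is always $C4^{l(m+1)}$-Lipschitz on $\Omega$. Take a $4^{-l(m+2)}$-dense subset of $\Omega$ with $O(4^{l(m+2)(g+m)})$ points, and sum \eqref{eq:moment} over it, with $L=2(m+2)(g+m)+1$. This yields
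\[
 \EE\sup_\Omega|F_{l+1}-F_l|\le (C2^{-l})^{1/N}+C4^{-l}.
\]
Hence, almost surely, $F_l$ converges uniformly on $\Omega$ to a continuous function $F$. Since $\chi_l$ is an approximate identity, $F(M,\cdot)$ is then the density of the image of $\mu$ under $Y_M$, for every $|M|\le1$.

Let $c_0$ be the reciprocal of the volume of $B(0,3\sqrt d)\subset\R^m$. By Markov's inequality there is $l_0$, depending only on $d,u,C_0,\kappa$, such that $\sup_\Omega|F-F_{l_0}|\le c_0/4$ with probability at least $\frac12$. Suppose that this holds. As $F(0,\cdot)$ is a probability density on $B(0,3\sqrt d)$, we have $F(0,b_0)\ge c_0$ for some $b_0$ in this ball. The Lipschitz bound for $F_{l_0}$ now shows that $F\ge c_0/4$ on a ball of radius $c$ around $(0,b_0)$. For every $(M,b)$ in that ball, $b$ belongs to the compact set $Y_M(\spt\mu)$, that is, $V(M,b)\in K$.
\end{proof}

\subsection{Limsup sets of planes}

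We also need a Grassmannian version of known results on random covering sets \cite{FJJS}. We include a proof, which uses the energy method of Persson and Reeve \cite{PR}.

\begin{lemma}\label{lem:limsup}
Let $w>0$. Suppose that $U_j\subset G(d,k)$ are open, and that $\nu_j$ are probability measures with $\spt\nu_j\subset U_j$ and $\sup_jI_w(\nu_j)<\infty$. If $O_j\in SO(d)$ are independent and uniformly distributed, then almost surely $\dimh(\limsup_jO_jU_j)\ge w$.
\end{lemma}

\begin{proof}
Restricting $\nu_j$ to the closed set where its $w$-potential is at most $2I_w(\nu_j)$, and normalizing, we may assume that all the measures $\nu_j$ satisfy
\begin{equation}\label{eq:frostman}
 \nu(B(V,r))\le Cr^w\qquad\text{for all }V\text{ and }r>0.
\end{equation}
Fix $0<v<w$. If probability measures satisfying \eqref{eq:frostman} with a common constant converge weakly, then their $v$-energies converge to that of the limit, because the contribution of pairs at distance at most $r$ is uniformly $O(r^{w-v})$.

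The averages $\bar\nu_n=\frac1n\sum_{j=n+1}^{2n}O_j\nu_j$ satisfy \eqref{eq:frostman}. By the strong law of large numbers, applied to a countable dense set of continuous functions, they almost surely converge weakly to $\gamma$. Fix such a realization, and let $\mathcal W_i=\bigcup_{j\ge i}O_jU_j$. We construct open sets $G_i$ and continuous probability densities $h_i$ with
\[
 \spt h_i\subset G_i\subset\overline{G_i}\subset G_{i-1}\cap \mathcal W_i,\qquad I_v(h_i\gamma)<I_v(\gamma)+1,
\]
starting from $G_0=G(d,k)$ and $h_0=1$.

Given $h_{i-1}$, the normalizations of $h_{i-1}\bar\nu_n$ converge weakly to $h_{i-1}\gamma$, and for large $n$ they satisfy \eqref{eq:frostman} with a common constant. So one of them, say $\nu$, has compact support in $G_{i-1}\cap \mathcal W_i$ and satisfies $I_v(\nu)<I_v(\gamma)+1$. Let $G_i$ be a small neighbourhood of $\spt\nu$. Average the rotated measures $O\nu$ against a continuous probability density on $SO(d)$ concentrated near the identity. This preserves \eqref{eq:frostman} and produces a measure $h_i\gamma$ with continuous density, which has the required properties if the averaging is concentrated enough.

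Any weak limit of the measures $h_i\gamma$ has finite $v$-energy and is supported on $\bigcap_i\overline{G_i}\subset\limsup_jO_jU_j$. Letting $v\uparrow w$ finishes the proof.
\end{proof}

\subsection{Construction of the bi-Lipschitz maps}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
By part (1) and the invariance of $D_\alpha$, only the lower bound is needed in (2). It is trivial if $D_\alpha(A)=0$, since the planes containing a given line form a set of dimension $g$. So let $D_\alpha(A)>0$, and fix a small $\kappa\in(0,\frac14]$.

\medskip
\emph{Case 1: $D_\alpha(A)=\lambda_\alpha(A)=:\lambda$.} If the interiors of finitely many balls $B_i$ cover $A$, then $X_n(A)=\bigcup_iX_n(A\cap B_i)$ for large $n$. Hence $\lambda_\alpha(A)=\max_i\lambda_\alpha(A\cap B_i)$; for $\alpha=0$ this follows by passing to the limit. By compactness, after a translation we may assume that $0\in A$ and
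\[
 \lambda_\alpha(A\cap B(0,r))=\lambda\qquad\text{for all }r>0.
\]

Put $\alpha_j=\alpha$ if $\alpha>0$, and $\alpha_j=1/(j+1)$ if $\alpha=0$. If $\lambda>m$, let all $u_j$ be equal to a fixed number in $(m,\min\{\lambda,d\})$. If $\lambda\le m$, let $(s_j,u_j)$ run through all rational pairs $0<s<u<\lambda$, each appearing infinitely often. We construct radii $r_j\downarrow0$, starting with $r_1=\frac12$, and treat the balls $B(0,r_j)$ one at a time.

We use Frostman's lemma in the following form. If $X\subset\R^{2d}$ is bounded, $0<u\le2d$ and $0<\delta\le R$, then there is a measure of mass at least $c\,\HH^u_{\delta,R}(X)$, supported on finitely many cubes of diameter at most $\delta$ which meet $X$, that gives mass at most $r^u$ to every ball of radius $r\le R$. This is the finite stage of the usual proof \cite[Theorem 8.8]{Mattila}, run on the dyadic cubes with diameters between $\delta/2$ and $R$.

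Given $r_j$, apply this to $X_n(A\cap B(0,r_j))$ with $u=u_j$, $R=2^{-n}$ and $\delta=2^{-n/\alpha_j}/j$. Multiply the resulting measure by $2^{nu_j}$, and call it $\mu_n$. The factor $1/j$ in $\delta$ decreases $\HH^u_{\delta,R}$ by a factor of at most $j^u$. Since $u_j<\lambda_{\alpha_j}(A\cap B(0,r_j))$, the masses of the $\mu_n$ therefore have infinite sum.

For large $n$, the pairs in $\spt\mu_n$ have length between $2^{-n-1}$ and $2^{-n+2}$. Add up finitely many of these measures, with total mass at least $d$. A set as in \eqref{eq:admissible} meets only boundedly many of their supports, all with $2^{-n}$ comparable to $|z-z'|$. Hence the sum satisfies \eqref{eq:admissible} with $C_0=C_0(d)$. One of the $d$ copies of $\CC$ has mass at least $1$. Restricting to it and normalizing, we obtain a measure which is $(u_j,C_0)$-admissible after a permutation of the coordinates.

Proposition \ref{prop:random}, with $\phi_0=0$, now provides a $\kappa$-Lipschitz map $\phi_j\colon\R^d\to\R^d$ with $\phi_j(0)=0$, and a compact set $K_j\subset G(d,k)$, such that:
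\begin{itemize}
\item if $\lambda>m$, then $K_j$ contains a ball of radius $c$, independent of $j$;
\item if $\lambda\le m$, then $K_j$ supports a probability measure whose $(g+s_j)$-energy is bounded in terms of $d,\kappa,s_j,u_j$.
\end{itemize}
Write $f_j=\id+\phi_j$. Each $V\in K_j$ contains $f_j(x')-f_j(y')$ for a pair $(x',y')$ lying within $2^{-n/\alpha_j}/j$ of some $(x,y)\in X_n(A\cap B(0,r_j))$. Consequently
\begin{equation}\label{eq:near}
 |P_V(f_j(x)-f_j(y))|<\tfrac3j\,|x-y|^{1/\alpha_j}.
\end{equation}
This is an open condition on $V$. By compactness, there are a finite set $A_j\subset A\cap B(0,r_j)$ and an open set $U_j\supset K_j$ such that every $V\in U_j$ satisfies \eqref{eq:near} for some $x\ne y\in A_j$. We let
\[
 \rho_j=\min\{|x|:x\in A_j\setminus\{0\}\},\qquad r_{j+1}=\tfrac14e^{-\pi/\kappa}\rho_j,
\]
and continue.

Next we choose rotations $O_j\in SO(d)$. If $\lambda>m$, we make the centres of the rotated balls of radius $c$ cycle through a finite $c$-dense set, so that $\limsup_jO_jU_j=G(d,k)$. If $\lambda\le m$, we choose the $O_j$ at random, and apply Lemma \ref{lem:limsup} along each subsequence on which $(s_j,u_j)$ is constant. This gives rotations with $\dimh(\limsup_jO_jU_j)\ge g+\lambda$.

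It remains to glue the maps $O_jf_j$ together. Define $\phi(0)=0$ and $\phi=\phi_j$ on $A_j$. If $x\in A_i\setminus\{0\}$ and $y\in A_j$ with $j>i$, then $|y|\le|x|/3$, and so
\[
 |\phi(x)-\phi(y)|\le\kappa(|x|+|y|)\le2\kappa|x-y|.
\]
By Kirszbraun's theorem, $\phi$ extends to a $2\kappa$-Lipschitz map of $\R^d$. Every rotation is the exponential of a skew-symmetric matrix of norm at most $\pi$. Thus, by the choice of $r_{j+1}$, there is a continuous, piecewise smooth path $O\colon(0,\infty)\to SO(d)$ with $\|O'(r)\|\le\kappa/r$ and $O(r)=O_j$ on $[\rho_j/2,2r_j]$. The map $T(z)=O(|z|)z$, $T(0)=0$, and its inverse $z\mapsto O(|z|)^{-1}z$ are both $(1+\kappa)$-Lipschitz. Hence
\[
 f=T\circ(\id+\phi)
\]
is $(1+\eps)$-bi-Lipschitz if $\kappa$ is small, and $f=O_jf_j$ on $A_j$.

If $V\in O_jU_j$, then \eqref{eq:near} holds with $f$ in place of $f_j$, for some $x,y\in A$ with $0<|x-y|\le1$. By \eqref{eq:criterion}, applied to every positive exponent when $\alpha=0$, we conclude that $\limsup_jO_jU_j\subset E_\alpha(f(A))$. This proves both (2) and (3) in Case 1.

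\medskip
\emph{Case 2: $D_\alpha(A)=\dimh(A\times A)=:D$.} Here we show that already $E_*(f(A))$ is large. The diagonal of $A\times A$ has dimension $\dimh A\le D/2<D$. After permuting coordinates, we may thus assume that the $\sigma$-compact set $(A\times A)\cap\CC$ has dimension $D$.

Choose $0<u_j<D$ and $0<s_j<\min\{u_j,m\}$ with $s_j\to\min\{D,m\}$. By Frostman's lemma there are probability measures $\mu_j$, with compact support in $(A\times A)\cap\CC$, such that $\mu_j(B(p,r))\le C_jr^{u_j}$. The set in \eqref{eq:admissible} can meet $A\times A$ only if $|z-z'|\le2\diam A$, so $\mu_j$ is admissible with exponent $u_j$. Let $\Phi_j$ be independent random maps given by Proposition \ref{prop:random}, and set
\[
 f=\id+\kappa\sum_{j\ge1}2^{-j}\Phi_j .
\]
This map is $(1+\eps)$-bi-Lipschitz if $\kappa$ is small. Conditioning on all $\Phi_i$ with $i\ne j$ and applying Proposition \ref{prop:random}(1), we see that almost surely $\dimh E_*(f(A))\ge g+s_j$ for all $j$. This proves (2).

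For (3), suppose that $D>m$. Cover $G(d,k)$ by balls $B(W_i,\frac12)$, $1\le i\le N$. Take $u$ with $\max\{m,\dimh A\}<u<D$, and a Frostman measure $\mu$ of exponent $u$ on $A\times A$. It gives no mass to the diagonal, nor to any of the sets $\{x\}\times A$ and $A\times\{x\}$. So $\spt\mu$ contains $N$ pairs whose $2N$ endpoints are all distinct. Let $B_i,B_i'$ be balls of a common radius $\rho$ around the endpoints of the $i$-th pair, so small that the $2N$ doubled balls $2B_i,2B_i'$ are disjoint.

Restrict $\mu$ to $B_i\times B_i'$, and then to a copy of $\CC$ of positive measure, and normalize. Applying Proposition \ref{prop:random}(2), we obtain a $\kappa$-Lipschitz map $\phi_i$ with $\phi_i(0)=0$, and a nonempty open set $U_i\subset G(d,k)$, such that each $V\in U_i$ contains the difference of a point of $(\id+\phi_i)(A\cap B_i)$ and a point of $(\id+\phi_i)(A\cap B_i')$. Here we take $\kappa$ so small that $|\phi_i|\le\rho/2$ on $B_i\cup B_i'$. The map equal to $\phi_i$ on each $B_i\cup B_i'$ is then $\frac12$-Lipschitz, and extends to a $\frac12$-Lipschitz map $\phi$ of $\R^d$.

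Each plane in $B(W_i,\frac12)$ is the graph of a linear map $W_i\to W_i^\perp$ of norm at most $1$. Rotate $U_i$ so that it contains $W_i$, and then dilate $W_i^\perp$ by a large factor. This gives a linear map $T_i$ of positive determinant with $T_iU_i\supset B(W_i,\frac12)$. Choose vectors $v_i$ so that the sets $T_i(2B_i\cup2B_i')+v_i$ are disjoint.

There is a diffeomorphism $h$ of $\R^d$, equal to the identity outside a compact set, with $h(z)=T_iz+v_i$ on $2B_i\cup2B_i'$ for each $i$. Indeed, this embedding of the $2N$ balls is isotopic to the inclusion: shrink the balls, move their centres without collisions (recall that $d\ge2$), deform the linear parts within the matrices of positive determinant, and expand again. So $h$ exists by the isotopy extension theorem \cite[Chapter 8]{Hirsch}. The map $f=h\circ(\id+\phi)$ is bi-Lipschitz, and
\[
 E_*(f(A))\supset\bigcup_{i=1}^NT_iU_i=G(d,k).\qedhere
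\]
\end{proof}

\section{Extremal sets and fractal percolation}\label{sec:examples}

Theorem \ref{thm:main} reduces questions of sharpness to the computation of $D_\alpha$. We use this to show that \eqref{eq:new} is attained for every possible combination of a positive box dimension and a value of the Assouad spectrum.

\begin{proposition}\label{prop:examples}
Let $0<\alpha<1$ and $0<t\le a\le\min\{d,t/(1-\alpha)\}$, and put $s=a+t/(1-\alpha)$. There is a compact set $A\subset\R^d$ with $\udimb A=t$ and $\dima^\alpha A=a$ such that $\dimh E_\alpha(A)=g+s$ if $s\le m$, and $E_\alpha(A)=G(d,k)$ if $s>m$.
\end{proposition}

\begin{proof}
It is enough to find $A$ with $\udimb A\le t$, $\dima^\alpha A\le a$ and $D_\alpha(A)\ge s$. Indeed, \eqref{eq:sandwich} then forces equality in all three, and we can pass to the bi-Lipschitz image given by Theorem \ref{thm:main}.

Let $F\subset\R^d$ be a compact Ahlfors $a$-regular set containing $0$. If $a=t$, take $A=F$. Otherwise, let $A_j$ be a maximal $2^{-j}$-separated subset of $F\cap B(0,2^{-j(1-t/a)})$, and set $A=\{0\}\cup\bigcup_{j\ge1}A_j$. This is a compact subset of $F$, so $\dima^\alpha A\le a$. By regularity, $\#A_j$ is comparable to $2^{jt}$. Every point of $A$ lies within $2^{-j}$ of $A_1\cup\dots\cup A_j$, so $\udimb A\le t$.

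For large $j$, write $\delta=2^{-j}$, $\rho=\delta^{1-t/a}$ and $R=\delta^\alpha/4\le\rho/4$. There are at least $c\delta^{-t}$ points $x\in A_j\cap B(0,\rho/2)$. If $c$ is small, then for each of them at least $c(R/\delta)^a$ points $y\in A_j$ satisfy $cR\le|x-y|\le R$. Hence, for some $n$ with $2^{-n}$ comparable to $R$, the set $X_n(A)$ contains at least $c\delta^{-t}(R/\delta)^a$ pairs from $A_j\times A_j$.

Since $2^{-n/\alpha}$ is comparable to $\delta$ and $s\ge2a$, a ball of radius $r\ge2^{-n/\alpha}$ contains at most $C(r/\delta)^{s}$ of these pairs. The $n$-th term in \eqref{eq:lambda} is therefore at least
\[
 c\,(\delta/R)^s\,\delta^{-t}(R/\delta)^a\ge c\,\delta^{(1-\alpha)(s-a)-t}=c .
\]
This happens for infinitely many $n$, so $\lambda_\alpha(A)\ge s$.
\end{proof}

Taking $a=\min\{d,t/(1-\alpha)\}$, we see that whenever \eqref{eq:RS} is non-trivial, it cannot be improved in terms of the box dimension alone.

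We end with the exceptional set for injectivity. Let $\dir(A)=\{(x-y)/|x-y|:x\ne y\in A\}$. The next formula follows from the standard energy proof of the Marstrand--Mattila projection theorem; see \cite[Chapter 9]{Mattila}.

\begin{proposition}\label{prop:directions}
For every compact $A\subset\R^d$ with at least two points,
\[
 \dimh E_*(A)=g+\min\{m,\dimh\dir(A)\}.
\]
\end{proposition}

\begin{proof}
The upper bound follows by applying Lemma \ref{lem:schubert} to a cover of $\dir(A)$. The lower bound is trivial if $\dimh\dir(A)=0$, so let $0<s<\min\{m,\dimh\dir(A)\}$. Since $\dir(A)$ is $\sigma$-compact, after permuting coordinates we find a probability measure $\sigma$ with $I_s(\sigma)<\infty$ and with compact support in $\{z:z_1=1,\ z/|z|\in\dir(A)\}$.

Put $Y_M(z)=z_3-Mz_2$, so that $z\in V(M,Y_M(z))$ for $z\in\spt\sigma$. Let $\nu$ be the image of $dM\times\sigma$ under $(M,z)\mapsto V(M,Y_M(z))$. It is supported on $E_*(A)$. If $v\ne0$ and $v_1=0$, then
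\[
 \int|v_3-Mv_2|^{-s}\,dM\le C|v|^{-s}.
\]
This is clear when $|v_3|\ge2|v_2|$. Otherwise it holds because $Mv_2/|v_2|$ has a bounded density on $\R^m$ and $s<m$. Arguing as for \eqref{eq:energy}, we obtain $I_{g+s}(\nu)\le CI_s(\sigma)<\infty$.
\end{proof}

Rossi and Shmerkin \cite[Proposition 2.3]{RS} show that there are realizations $A$ of $t$-dimensional fractal percolation with $\udimb A=t$ and $\dimh\dir(A)=\min\{2t,d-1\}$. They deduce that their bound $\dimh E_0(A)\le g+2\udimb A$ is sharp when $k=1$, and predict in \cite[Remark 2.4]{RS} that fractal percolation is extremal for all $k$. Combining their result with Proposition \ref{prop:directions} confirms this.

\begin{corollary}
For these realizations of fractal percolation, and for every $1\le k<d$,
\[
 \dimh E_0(A)=\dimh E_*(A)=(k-1)(d-k)+\min\{d-k,2t\}.
\]
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BGS} K.~Bara\'nski, Y.~Gutman and A.~\'Spiewak. Regularity of almost-surely injective projections in Euclidean spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 27:1109--1144, 2026.

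\bibitem{BEFN} A.~Ben-Artzi, A.~Eden, C.~Foias and B.~Nicolaenko. H\"older continuity for the inverse of Ma\~n\'e's projection. \emph{J. Math. Anal. Appl.}, 178:22--29, 1993.

\bibitem{Berman} S.~M. Berman. Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.}, 23:69--94, 1973.

\bibitem{FFK} K.~J. Falconer, J.~M. Fraser and T.~Kempton. Intermediate dimensions. \emph{Math. Z.}, 296:813--830, 2020.

\bibitem{FJJS} D.-J. Feng, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a and V.~Suomala. Dimensions of random covering sets in Riemann manifolds. \emph{Ann. Probab.}, 46:1542--1596, 2018.

\bibitem{FY} J.~M. Fraser and H.~Yu. New dimension spectra: finer information on scaling and homogeneity. \emph{Adv. Math.}, 329:273--328, 2018.

\bibitem{Hirsch} M.~W. Hirsch. \emph{Differential topology}. Springer, 1976.

\bibitem{HK} B.~R. Hunt and V.~Yu. Kaloshin. Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces. \emph{Nonlinearity}, 12:1263--1275, 1999.

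\bibitem{KX} D.~Khoshnevisan and Y.~Xiao. Images of the Brownian sheet. \emph{Trans. Amer. Math. Soc.}, 359:3125--3151, 2007.

\bibitem{KLMN} R.~Krauthgamer, J.~R. Lee, M.~Mendel and A.~Naor. Measured descent: a new embedding method for finite metrics. \emph{Geom. Funct. Anal.}, 15:839--858, 2005.

\bibitem{Mane} R.~Ma\~n\'e. On the dimension of the compact invariant sets of certain non-linear maps. In \emph{Dynamical systems and turbulence, Warwick 1980}, Lecture Notes in Math. 898, pages 230--242. Springer, 1981.

\bibitem{Mattila} P.~Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{Olson} E.~Olson. Bouligand dimension and almost Lipschitz embeddings. \emph{Pacific J. Math.}, 202:459--474, 2002.

\bibitem{OR} E.~J. Olson and J.~C. Robinson. Almost bi-Lipschitz embeddings and almost homogeneous sets. \emph{Trans. Amer. Math. Soc.}, 362:145--168, 2010.

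\bibitem{PR} T.~Persson and H.~W.~J. Reeve. A Frostman-type lemma for sets with large intersections, and an application to Diophantine approximation. \emph{Proc. Edinb. Math. Soc. (2)}, 58:521--542, 2015.

\bibitem{RS} E.~Rossi and P.~Shmerkin. H\"older coverings of sets of small dimension. \emph{J. Fractal Geom.}, 6:285--299, 2019. arXiv:1702.01130.

\end{thebibliography}

\end{document}
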